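\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\bv{\mathbf v}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\eps{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Optimal growth for steady Euler flows]{The optimal growth exponent in the classification of steady planar Euler flows by flow angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gui, Xie and Xu proved that a steady Euler flow in the plane is a shear flow if its directions omit an arc and its speed is $O(\sqrt{\log R})$. For $C^1$ flows we replace this bound by $O(R^{1/2})$, and we need only two omitted directions. The exponent $1/2$ is optimal: there is a smooth flow with speed $O(R^{1/2}\log R)$ whose directions form an open semicircle. Under arbitrary polynomial growth, the directions of a non-shear flow form an open semicircle, the circle minus a point, or the circle. As a consequence, $1/2$ is also the critical growth exponent of the gradient for the one-dimensional symmetry of monotone solutions of $\Delta u=f(u)$ in the plane.
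\end{abstract}
\maketitle

\section{Introduction and main results}

We consider solutions $\bv=(v_1,v_2)\in C^1(\R^2)$ of the steady Euler system
\begin{equation}\label{Euler}
\bv\cdot\nabla\bv+\nabla P=0,\qquad \Div\bv=0\qquad\text{in }\R^2 .
\end{equation}
Points are denoted by $z=(x,y)$, and the set of flow angles is
\[
\Theta(\bv)=\{\bv(z)/|\bv(z)|:\ \bv(z)\ne0\}\subset S^1 .
\]

Hamel and Nadirashvili \cite{HN} showed that a flow whose speed lies between two positive constants is a parallel shear flow. Gui, Xie and Xu \cite[Theorem 1.1]{GXX} found a criterion which allows stagnation points. If $\bv\in H^1_{loc}\cap C$ and $|\bv|=O(\sqrt{\log|z|})$, then $\bv$ is a shear flow as soon as $\Theta(\bv)$ omits an arc. If also $\bv\in W^{2,1}_{loc}$, one omitted direction is enough. Criteria in terms of the pressure were later obtained in \cite{GLXX}, and flows in a strip whose angles form a semicircle were studied in \cite{DR,GRXX}.

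The logarithmic bound comes from a Liouville theorem for the linear equation $\Div(|\bv|^2\nabla\theta)=0$ satisfied by the flow angle, as in the work on De Giorgi's conjecture \cite{GG,BCN,AC}. For general weights, such theorems tolerate no positive power of $|z|$; see \cite{V}. To our knowledge, no power growth had been treated for general Euler flows either. Here we use incompressibility to go beyond the linear theory, and we find the critical power.

\subsection{Main theorems}

\begin{theorem}\label{main}
Let $\bv\in C^1(\R^2)$ solve \eqref{Euler} and satisfy
\begin{equation}\label{growth}
|\bv(z)|\le C(1+|z|)^{1/2}.
\end{equation}
Then either $\bv$ is a shear flow, or $S^1\setminus\Theta(\bv)$ has at most one point. In particular, $\bv$ is a shear flow if $\Theta(\bv)$ omits an arc.
\end{theorem}

No larger exponent is possible.

\begin{theorem}\label{example}
There are a smooth bounded function $f$ and a smooth solution of $\Delta u=f(u)$ in $\R^2$, not one-dimensional, such that
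\[
u_x>0,\qquad |\nabla u|\le C(1+|y|)^{1/2}\log(2+|y|).
\]
Thus $\bv=(-u_y,u_x)$ is a non-shear solution of \eqref{Euler} with $v_2>0$.
\end{theorem}

Beyond the critical exponent, the set of flow angles is still severely restricted.

\begin{theorem}\label{poly}
Let $\bv\in C^1(\R^2)$ be a non-shear solution of \eqref{Euler} with at most polynomial growth. Then $\Theta(\bv)$ is an open semicircle, or $S^1$ minus one point, or $S^1$.
\end{theorem}

\begin{remark}
Theorem \ref{poly} fails for exponential growth, as the stream function $e^x+e^y$ shows.
\end{remark}

\begin{remark}
For $C^1$ flows, Theorems \ref{main} and \ref{example} give part {\rm(i)} of \cite[Theorem 1.1]{GXX} with the optimal exponent. We do not treat flows that are only in $H^1_{loc}\cap C$. We also do not know whether a non-shear flow satisfying \eqref{growth} can omit exactly one direction, so part {\rm(ii)} of that theorem is extended only up to one exceptional direction.
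\end{remark}

\subsection{A consequence}
If $\Delta u=f(u)$, then $\nabla^\perp u=(-u_y,u_x)$ solves \eqref{Euler}. This gives the following result.

\begin{coro}
Let $f$ be continuous, and let $u\in C^2(\R^2)$ solve $\Delta u=f(u)$ with $u_x\ge0$ and $|\nabla u|\le C(1+|z|)^\beta$. If $\beta\le1/2$, then $u$ is one-dimensional. For every $\beta>1/2$ this conclusion can fail.
\end{coro}

\subsection{Key ideas of the proofs}
We first study the regions where $\theta$ is close to its supremum or infimum. There the streamlines are almost parallel. By a pigeonhole argument, the transition zone of such a region has small area at most scales, and this makes the flux across streamlines negligible. What remains is a convexity property along the streamlines, which forces the region to be long in both directions. Theorem \ref{poly} then follows from planar topology. The convexity is in the spirit of Carleman's method for the tracts of entire functions. The cutoff we use is modelled on the width functions of Alberti, Cs\"ornyei and Preiss \cite{ACP}.

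For Theorem \ref{main} we must exclude the semicircle. In that case two opposite streams approach each other, and either they run side by side forever or they join in a U-turn. Both possibilities violate the balance of horizontal momentum unless the speed grows faster than $|z|^{1/2}$. We use this balance as a calibration, as Alberti, Ambrosio and Cabr\'e \cite{AAC} did for monotone solutions; see also the Hamiltonian identities in \cite{G}. The total curvature comes from \cite{GXX}, and its slicing along level sets of $P$ appears in \cite{GLXX}. The example is a limit of monotone heteroclinic solutions in strips, of the kind constructed in \cite{DR,GRXX}.

Section \ref{s2} fixes the notation, and Section \ref{s3} proves Theorem \ref{poly}. Section \ref{s4} describes flows whose angles form a semicircle. Theorems \ref{main} and \ref{example} are proved in Sections \ref{s5} and \ref{s6}.

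\section{Preliminaries}\label{s2}

Until the end of Section \ref{s5}, $\bv$ is a non-shear $C^1$ solution of polynomial growth with $\Theta(\bv)\neq S^1$. Write
\[
\bv=\nabla^\perp u,\qquad a=|\bv|^2,\qquad B=P+\tfrac a2,\qquad \cN=\{\bv\ne0\}.
\]
Then $\nabla B=\Delta u\,\nabla u$. In $\cN$ we have $\bv=|\bv|(\cos\theta,\sin\theta)$, where $\theta\in C^1(\cN)$ takes values in an interval of length $2\pi$. Let $e=a|\nabla\theta|^2$ in $\cN$ and $e=0$ elsewhere. By \eqref{Euler},
\begin{equation}\label{CR}
a\nabla\theta=v_1\nabla v_2-v_2\nabla v_1=\nabla^\perp P,\qquad |\nabla P|^2=ae .
\end{equation}
Hence $\Div(a\nabla\theta)=\Div(a^{-1}\nabla P)=0$ in $\cN$, where the strong maximum principle and unique continuation apply. The function $\theta$ is not locally constant, since a flow with $v_1\nabla v_2=v_2\nabla v_1$ is a shear flow \cite[Lemma 2.2]{GXX}. If $s$ is arclength along a streamline, incompressibility gives
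\begin{equation}\label{speed}
\big|\partial_s\log|\bv|\big|\le|\nabla\theta| .
\end{equation}

The critical values of a function in $W^{2,q}_{loc}(\R^2)$, $q>2$, form a null set \cite{DP}. This applies to $u$, and to $P$ because $\Delta P=2\det\nabla\bv$. We call $z$ a \emph{regular point} if $P(z)$ is a regular value of $P$, and we call the level curve of $P$ through such a point an \emph{isobar}. By \eqref{CR}, an isobar lies in $\cN$ and $\theta$ is strictly monotone along it. So both of its ends go to infinity. When it is traversed with $\theta$ increasing, the higher pressure is on the right.

The following lemma lets us ignore stagnation points when integrating by parts.

\begin{lemma}\label{test}
Let $w=(w_1,w_2)\in C^1(\R^2)$, and suppose that $Y=w_1\nabla w_2-w_2\nabla w_1$ is divergence free. Let $\phi$ be bounded and locally Lipschitz in $\{w\neq0\}$, with bounded support and $Y\cdot\nabla\phi\in L^1$. Then $\int_{\{w\ne0\}}Y\cdot\nabla\phi=0$.
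\end{lemma}
\begin{proof}
Test with $\phi\,\chi(|w|/\eta)$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The term containing $\chi'$ is at most $C\int|\nabla w|^2$, taken over $\{\eta<|w|<2\eta\}\cap\operatorname{supp}\phi$. It tends to zero with $\eta$.
\end{proof}

Let $\mathbb D_R$ be the disc of radius $R$ about the origin. Taking $w=\bv$ and $\phi=\theta\zeta^2$, with a cutoff $\zeta$, gives $\int_{\mathbb D_R}e\le CR^{-2}\int_{\mathbb D_{2R}}a$. Since isobars are unbounded, the coarea formula yields
\begin{equation}\label{oscP}
\osc_{\mathbb D_R}P\le \frac1R\int_{\mathbb D_{2R}}|\nabla P|\le \frac C{R^2}\int_{\mathbb D_{4R}}a .
\end{equation}

\section{Flows with polynomial growth}\label{s3}

A \emph{tract} is a component $D$ of $\{\theta>t\}$ or of $\{\theta<t\}$ in which $\theta$ is not constant. Its \emph{direction} $\theta_D$ is $\sup_D\theta$ in the first case and $\inf_D\theta$ in the second. Thus $h=|\theta-\theta_D|>0$ in $D$.

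Fix a tract, and rotate the plane so that $\theta_D\in\pi\mathbb Z$. Let $K,p\ge 4$ and $Q_R=(-KR,KR)\times(-R,R)$. Take a small \emph{level} $\delta>0$ and a base point $z_*\in D$ with $h(z_*)<\delta$. For large $R$, let $U(R)$ be the component of $D\cap\{h<\delta\}\cap Q_R$ containing $z_*$, and put
\[
\psi=1-\frac h\delta,\qquad g=|\nabla\log\psi|,\qquad d\mu=a\psi^p\,dz,\qquad Z(R)=\mu(U(R)).
\]
A point is \emph{$(\ell,\rho)$-flat in $U(R)$} if its streamline can be followed in $U(R)$ for length $\ell$ in each direction, with $\int g\,ds<\rho$ on both halves.

\begin{lemma}
Let all integrals be taken in $U(R)$. For Lipschitz $\zeta$ with compact support in $Q_R$,
\begin{gather}
(p-1)\int\zeta g^2\,d\mu=-\int\nabla\zeta\cdot\nabla\log\psi\,d\mu,\label{F1}\\
\Big|\int(\zeta_x+p\zeta\,\partial_x\log\psi)\,d\mu\Big|\le C_p\delta\int(|\nabla\zeta|+|\zeta|g)\,d\mu.\label{F2}
\end{gather}
Let $\rho\le1$, and suppose that all streamline arcs in $U(R)$ of length at most $\ell$ starting in a set $W$ lie in $W'\Subset Q_R$. Then
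\begin{equation}\label{F3}
\mu\{z\in W:\ z\text{ is not }(\ell,\rho)\text{-flat}\}\le C_p\frac{\ell^2}{\rho^2}\int_{W'}g^2\,d\mu .
\end{equation}
Finally, $Z(R)/R^2\to\infty$ as $R\to\infty$.
\end{lemma}
\begin{proof}
Lemma \ref{test} with $\phi=\zeta\psi^{p-1}1_{U(R)}$ gives \eqref{F1}. For \eqref{F2}, integrate $\Div(\zeta\psi^p|\bv|\bv)$, and use \eqref{speed}, $|\nabla\theta|\le\delta g$ and $h<\delta$.

The unit speed flow along streamlines preserves $|\bv|\,dz$. As long as $\int g\,ds\le1$, both $\psi$ and $|\bv|$ change by bounded factors. So the trajectory stays in $U(R)$, and $\mu$ is distorted by a bounded factor. From a point which is not flat, $\int g\,ds$ reaches $\rho$ within length $\ell$, and up to that moment $\int g^2ds\ge\rho^2/\ell$. Integrating over such points gives \eqref{F3}.

The function $E(R)=\int_{U(R)}g^2d\mu$ is positive and nondecreasing. By \eqref{F1} with the square of a cutoff,
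\[
E(R)\le C\frac{Z(2R)}{R^2},\qquad E(R)^2\le C\big(E(2R)-E(R)\big)\frac{Z(2R)}{R^2}.
\]
The last assertion follows from the first inequality if $E$ is unbounded, and from the second otherwise.
\end{proof}

Let $r_0\ge16$ be a power of two, and let $\delta\le\eps$. We say that the scale $R$ is \emph{good} for $\delta$ if
\begin{equation}\label{good}
\begin{gathered}
Z(rR)\le r^NZ(R)\quad\text{for }r=2,4,\dots,r_0,\\
|D\cap Q_{r_0R}\cap\{\eps\delta<h<\delta\}|\le\eps R^2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{scales}
There is $N$, depending only on the growth exponent of $\bv$, with the following property. Given $p,r_0,K$ and a small $\eps$, there are finitely many levels $\delta=\eps^i$ with a common base point such that, for each large $J$, twenty of them can be chosen for which all but $J/100$ of the scales $2^j$, $1\le j\le J$, are simultaneously good.
\end{lemma}
\begin{proof}
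The sequence $\log_2Z(2^j)$ is nondecreasing. For large $J$ it increases by at most $C_0J$ up to $j=J+\log_2r_0$, where $C_0$ depends only on the growth exponent. Proceeding from left to right, cover the indices violating the first condition by disjoint intervals on which its average slope exceeds $N$. This shows that there are at most $C_0J/N$ such indices.

The sets $\{\eps\delta<h<\delta\}$ are disjoint for different $i$. So at each scale at most $4Kr_0^2/\eps$ levels violate the second condition. Start with sufficiently many levels, and choose the twenty with the fewest violations.
\end{proof}

The next lemma is the main use of incompressibility.

\begin{lemma}\label{convex}
Fix $N,p,r_0,K$, an open rectangle $Q=\mathcal I\times\mathcal I'\subset Q_{r_0}$, and $0\le\chi\in C_c^\infty(\mathcal I')$. Consider a sequence $\eps\to0$, with corresponding levels, base points and good scales $R$. Let $\kappa:U(r_0R)\cap RQ\to[0,1]$ be locally Lipschitz, with
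\[
\int a(1+|\nabla\psi|)|\nabla\kappa|=o(Z(R)/R^2).
\]
Rescale $z$ and $\bv$ so that $R=1$ and $Z(1)=1$. Along a subsequence, the projections of $\chi(y)\kappa\mu$ and $\chi(y)\kappa g^2\mu$ to the $x$-axis converge weakly in $\mathcal I$ to $I\,dx$ and $I''/(p(p-1))$, where $I^{1/p}$ is convex.
\end{lemma}
\begin{proof}
By \eqref{good} and \eqref{F1}, the measures $\mu$ and $g^2\mu$ on $U(r_0)$ are locally bounded in $Q_{r_0}$. We claim that
\begin{equation}\label{noflux}
\int\zeta\kappa\,\partial_y\log\psi\,d\mu\to0\qquad\text{for }\zeta\in C_c^\infty(Q).
\end{equation}
Fix a small $\rho$ and let $\ell=\rho^2$. With a partition of unity in $x$, write $\zeta=\sum\zeta_i$, where $\zeta_i$ is supported in a slab $|x-x_i|<\ell$. Let $W_i$ be the union of the streamline arcs in $U(r_0)\cap\{\psi<1-\rho\}$ which cross this slab and satisfy $\int g\,ds<2\rho$. These arcs are disjoint graphs of slope $O(\delta)$. By \eqref{good}, $|W_i|\le\eps$ once $\eps<\rho$.

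For $z$ in the slab, let $\omega_i(z)$ be the length of the set of points of $W_i\cap\{x=x_i\}$ whose arc passes below $z$. Along each arc $u$ is constant, and $|u_y|$ changes by a factor $1+O(\delta)$ by \eqref{speed}. Hence $\omega_i$ is Lipschitz and
\[
\partial_y\omega_i=(1+O(\delta))1_{W_i},\qquad \partial_x\omega_i=O(\delta),\qquad 0\le\omega_i\le\eps/\ell .
\]
Using $\zeta_i\kappa\omega_i$ in \eqref{F1}, we get $\int_{W_i}\zeta_i\kappa\,\partial_y\log\psi\,d\mu\to0$.

A point of the slab in $U(r_0)\setminus W_i$ either is not $(3\ell,\rho)$-flat or has $\psi>1-4\rho$. In the support of $\zeta$, points of the first kind have $\mu$-measure $O(\rho^2)$ by \eqref{F3}. On points of the second kind, $\int g^2d\mu=O(\rho^2)$. To see this, use Lemma \ref{test} with $(\psi-1+4\rho)_+$ times the square of a cutoff, and recall that $\psi\le1$. By the Cauchy--Schwarz inequality, both kinds contribute $O(\rho)$ to \eqref{noflux}. This proves the claim.

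Let $I,M,E$ be the limits of the projections of $\chi\kappa\mu$, $\chi\kappa(\partial_x\log\psi)\mu$ and $\chi\kappa g^2\mu$. Then \eqref{F2} gives $I'=pM$, while \eqref{F1} and \eqref{noflux} give $M'=(p-1)E$. So $I$ is a convex function. The Cauchy--Schwarz inequality gives $II''\ge(1-\frac1p)I'^2$, which means that $I^{1/p}$ is convex.
\end{proof}

\begin{pro}\label{long}
There are $p,c,C$ depending only on $N$, and $C_r$ depending only on $N$ and $r$, as follows. Given $r_0$ and $K$, let $\eps$ be small, and fix a closed disc $\mathcal B$ containing $z_*$. Every sufficiently large good scale, rescaled to $R=1$, has these properties, where $Z=Z(1)$.

{\rm(i)} Some component of $(D\cap\{|x|\le2K,\ |y|<2\})\setminus\mathcal B$ meets both lines $x=\pm2K$ and contains a path ending on $\partial\mathcal B$.

{\rm(ii)} For $r=16,32,\dots,r_0$,
\[
\int_{U(r/2)}g^2d\mu\le \frac{C_rZ}{K^2},\qquad \mu\big(U(r/2)\cap\{|x|<3K\}\big)\le\frac Cr Z(r).
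\]

{\rm(iii)} For some $\ell\in[cK,K/12]$ there is a set $\mathcal G\subset U(2)\cap\{x>2K-\ell\}$, with $\mu(\mathcal G)\ge cZ$, whose points are $(12\ell,\frac12)$-flat in $U(4)$. The same holds at the left end of $Q_2$.
\end{pro}
\begin{proof}
It suffices to verify the assertions along sequences as in Lemma \ref{convex}. In (i) and (iii), take $\chi\le1$ supported in $(-2,2)$ and equal to $1$ on $[-1,1]$.

(i) Every component which meets $U(1)$ contains a path ending on $\partial\mathcal B$. Suppose that each of them misses one of the two lines. By symmetry, those missing $x=2K$ carry a third of $\mu(U(1))$. Let $\kappa$ be their indicator function times a cutoff which vanishes near $\mathcal B$ and is fixed before rescaling. Since $Z(R)/R^2\to\infty$, it is admissible in $Q=(-2K,4K)\times(-2,2)$ at large scales. The limit satisfies $\int I\le2^N$, $I=0$ on $(2K,4K)$, and $I(x_1)\ge1/(6K)$ for some $|x_1|\le K$. Convexity gives $I\ge(7/6)^p/(6K)$ on $(-2K,-\frac32K)$. This is impossible for large $p$.

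(ii) Take $Q=Q_r$, $\kappa=1_{U(r)}$ and $\chi=1$ on $[-r/2,r/2]$. The first bound follows by testing $I''$ with a cutoff. The second holds because a convex function is at most its average over any interval centred at the given point.

(iii) Take $Q=Q_2$ and $\kappa=1_{U(2)}$. Then $I(x_1)\ge1/(2K)$ for some $|x_1|\le K$, and $I(x_2)\le2^{N+1}/K$ for some $x_2<-\frac32K$. By convexity,
\[
I^{1/p}\ge\big(1-6(2^{(N+2)/p}-1)\big)I(x_1)^{1/p}\quad\text{on }(K,2K).
\]
For large $p$ this gives $\mu(U(2)\cap\{x>2K-\ell\})\ge c_1\ell/K$ with $c_1=c_1(N)$. By \eqref{F3} and (ii), the non-flat points of this set have measure at most $C\ell^2/K^2$. Choose $\ell/K$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
By Lemma \ref{scales}, any three tracts have arbitrarily large common good scales. Two disjoint tracts have the same direction modulo $\pi$, since otherwise the connected sets in Proposition \ref{long}\,(i) would cross for large $K$. There cannot be three disjoint tracts. Indeed, we would get three disjoint connected sets, each joined to both vertical sides of $Q_2$ and to a common disc $\mathcal B$, and hence a planar realization of the graph $K_{3,3}$.

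A component of $\cN$ on which $\theta$ is not constant contains two disjoint tracts. So there is exactly one such component, $\cN_0$. It meets every straight line. For a line not parallel to the tracts, this follows from Proposition \ref{long}\,(i). If $\cN_0$ missed a parallel line, we could let $\mathcal B$ meet that line and use a half-plane as the third connected set above. A component of $\cN$ with constant $\theta$ would contain a whole line, by \eqref{speed}. Therefore
\begin{equation}\label{conn}
\cN\text{ meets every line, and }\cN,\ \{\theta>t\},\ \{\theta<t\}\text{ are connected}.
\end{equation}
Thus $\theta(\cN)$ is an open interval, and its length is $\pi$ or $2\pi$.
\end{proof}

\section{Flows whose angles form a semicircle}\label{s4}

In this section and the next, $\theta(\cN)=(0,\pi)$. Thus $u_x>0$ in $\cN$. The limits $u^\pm(y)=\lim_{x\to\pm\infty}u(x,y)$ exist in $[-\infty,\infty]$, and $u^-<u^+$ by \eqref{conn}. For a regular value $k$ of $u$, the set $\{u=k\}$ is a graph over $\{y:u^-(y)<k<u^+(y)\}$. The reflections $u(x,-y)$ and $-u(-x,y)$ preserve this setting and replace $\theta$ by $\pi-\theta$.

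\begin{lemma}\label{inj}
For every regular value $c$ of $P$, $\theta$ is injective on $\{P=c\}$. Consequently,
\begin{equation}\label{energy}
\int_{\{c_1\le P\le c_2\}}e\le\pi(c_2-c_1).
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $\theta=t$ at two points $z_1,z_2$ of $\{P=c\}$. By \eqref{conn}, there is a piecewise $C^1$ Jordan curve which follows the isobars near $z_1,z_2$ and otherwise consists of an arc in $\{\theta>t\}$ and an arc in $\{\theta<t\}$. Let $\Omega$ be its interior. Let $\chi$ increase from $0$ to $1$ in a very small neighbourhood of $t$. With the cutoff from Lemma \ref{test},
\[
0<\int_\Omega\chi'(\theta)e=\Big|\oint_{\partial\Omega}\chi(\theta)\,dP\Big|=|P(z_1)-P(z_2)|=0,
\]
a contradiction. Since $e=|\nabla P||\nabla\theta|$, the coarea formula gives \eqref{energy}.
\end{proof}

For $0<t<\pi$, let $\Sigma_t$ be the closed set $\{\theta=t\}\cup\{\bv=0\}$.

\begin{lemma}\label{Xi}
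Let $z_0$ be a regular point, $c=P(z_0)$ and $t=\theta(z_0)$.

{\rm(i)} The component of $\Sigma_t\cap\{P\ge c\}$ containing $z_0$ is unbounded.

{\rm(ii)} Let $\cR\subset\{x<X\}$ be a Jordan domain bounded by a segment $\sigma\subset\{x=X\}$ and an arc running from its lower to its upper end. Suppose that the arc passes through $z_0$ along the isobar, with $\theta<t$ before $z_0$ and $\theta>t$ afterwards. Then the component of $\Sigma_t\cap\{P\ge c,\ x\le X\}$ containing $z_0$ lies in $\overline\cR$ and meets $\sigma$.
\end{lemma}
\begin{proof}
(i) Otherwise there is $\zeta\in C_c^\infty(\R^2)$ with $\zeta(z_0)=1$ which takes only the values $0$ and $1$ on $\Sigma_t\cap\{P\ge c\}$. For generic $r\in(0,1)$, the set $\{\zeta=r,\ P\ge c\}$ is a compact one-dimensional manifold disjoint from $\Sigma_t$. So it has an even number of boundary points with $\theta>t$. By Lemma \ref{inj}, $\{P=c,\ \theta>t\}$ consists of whole isobars and one half-isobar starting at $z_0$. Hence that number is odd, a contradiction.

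(ii) The domain $\cR$ is on the right of the arc, so it agrees with $\{P>c\}$ near $z_0$. The arc meets $\Sigma_t$ only at $z_0$. Therefore the unbounded continuum from (i) enters $\cR$ and can leave only through $\sigma$.
\end{proof}

The next lemma expresses the invariance of \eqref{Euler} under rotations.

\begin{lemma}\label{rot}
Let $z_0=(x_0,y_0)$ and $w=\pm(z-z_0)\cdot\bv$. Every component of $\{w>0\}$ is unbounded.
\end{lemma}
\begin{proof}
The field $v_2\nabla w-w\nabla v_2=\pm(v_2\bv-(x-x_0)\nabla^\perp P)$ is divergence free. If $O$ is a bounded component, apply Lemma \ref{test} with $\phi=1_O\arctan(w/v_2)$. It shows that $w/v_2$ is a positive constant in $O$. Then $\partial O\cap\cN=\emptyset$, contrary to \eqref{conn}.
\end{proof}

The first component of \eqref{Euler} says that there is a function $\Phi$ with
\[
d\Phi=u_y\,du+P\,dy,\qquad\text{so that}\qquad \Phi_y=u_y^2+P.
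\]

\begin{lemma}\label{cal}
{\rm(i)} On $\mathcal O=\{(y,k):u^-(y)<k<u^+(y)\}$, the quantities $\Phi,P,B,u_y$ are continuous functions of $y$ and $k=u$. Writing $\Phi=S(y,k)$, we have $S_y=P$ and $S_k=u_y$. For Lipschitz $\varphi$ with graph in $\mathcal O$,
\begin{equation}\label{HJ}
\frac d{dy}S(y,\varphi(y))\le B(y,\varphi(y))+\frac12\varphi'(y)^2 .
\end{equation}

{\rm(ii)} If all regular level sets of $u$ in a convex open set are connected, then $B=F(u)$ there, with $F$ continuous.
\end{lemma}
\begin{proof}
(i) The map $(x,y)\mapsto(y,u)$ is proper over the open set $\mathcal O$. Its fibres are points or stagnant segments, and the four quantities are constant on them. Integration along horizontal lines gives $S_k=u_y$. Integration along regular streamlines, and continuity, give $S_y=P$. Finally, $P+u_y\varphi'\le B+\frac12\varphi'^2$.

(ii) Near a regular level set, $B$ is locally a $C^1$ function of $u$ with derivative $\Delta u$. So $\Delta u=f(u)$ on regular level sets, for some $f$. Integrating along a segment gives $B(z')-B(z)=\int_{u(z)}^{u(z')}f$.
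\end{proof}

\section{Rigidity under square root growth}\label{s5}

We now assume \eqref{growth} as well, and derive a contradiction. By Theorem \ref{poly}, this will prove Theorem \ref{main}. By \eqref{oscP},
\begin{equation}\label{lin}
a+|P|\le C(1+|z|).
\end{equation}

\subsection{Opposite streams cannot run side by side forever}
Call a sequence $x_j\to\pm\infty$ \emph{hydrostatic}, with pressure $P_\infty\in[-\infty,\infty]$, if for every $n$, on the segments $\{x_j\}\times[-n,n]$,
\begin{equation}\label{hyd}
\int\frac{e\,dy}{1+|P|}\to0,\qquad\int_{\{|u|\le n\}}u_x\,dy\to0,\qquad P\to P_\infty\ \text{uniformly}.
\end{equation}
Such sequences exist at both ends, and can be chosen to avoid eventually each of countably many given sets of finite measure. Indeed, by \eqref{energy} and \eqref{lin}, the integrals over $[X,2X]\times[-n,n]$ of $e/(1+|P|)$, $u_x1_{\{|u|\le n\}}$ and $e1_{\{|P|\le n\}}$ are $O(\log X)$, $O(1)$ and $o(1)$. So on most sections the first two conditions hold and $\int_{\{|P|\le n\}}e\,dy=o(1/X)$. As $a=O(X)$, \eqref{CR} gives $\int_{\{|P|\le n\}}|P_y|\,dy=o(1)$. It remains to take a diagonal subsequence.

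\begin{pro}\label{novalley}
If $y_1<y_0<y_2$, then
\[
u^+(y_0)\ge\min\{u^+(y_1),u^+(y_2)\},\qquad u^-(y_0)\le\max\{u^-(y_1),u^-(y_2)\}.
\]
In particular, $B=F(u)$ in $\R^2$ for a continuous function $F$.
\end{pro}
\begin{proof}
The last assertion follows from the inequalities by Lemma \ref{cal}\,(ii). By reflection, it suffices to prove the first inequality. Suppose that $u^+(y_0)<\min\{u(x_0,y_1),u(x_0,y_2)\}$ for some $x_0$.

\medskip\noindent\textbf{Step 1.} \emph{There is a hydrostatic sequence $x_j\to+\infty$ with finite pressure.}

Take a regular value $k$ of $u$ between these two numbers. Start at the first point above $(x_0,y_0)$ where $u=k$, and follow its streamline $\gamma$ downwards. It goes to $x=+\infty$ above the height $y_0$. For $x>x_0$, let $z_x$ be its highest point with abscissa $x$. Since $\gamma$ has finite height, $\theta(z_x)>3\pi/4$ for all $x$ outside a set of finite measure.

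Let $\sigma_x$ be the vertical segment from $z_x$ down to the first zero of $u_y$, which comes before the height $y_1$. A regular streamline through a point of $\sigma_x$, followed upwards, stays to the left of $\sigma_x\cup\gamma$ and so meets $\{x_0\}\times[y_1,y_2]$. Hence $|B|\le b$ on $\sigma_x$, with $b$ independent of $x$. If $P<-2b-1$ on $\sigma_x$, then $a\ge1+|P|$ there, and $\int_{\sigma_x}e/(1+|P|)\ge\int_{\sigma_x}\theta_y^2\ge c$. So a hydrostatic sequence avoiding the exceptional set has pressure in $[-2b-1,b]$. We add a constant to $P$ to make this pressure zero.

\medskip\noindent\textbf{Step 2.} \emph{Let $y'<y''$ and $u^+(y')<u^+(y'')$. On some subinterval, $u^+$ is $C^1$ with positive derivative. For almost every $\bar y$ in it, $\bv(x,\bar y)\to(-(u^+)'(\bar y),0)$ as $x\to+\infty$.}

Choose a large $x'$ and an interval $[k_1,k_2]\subset(u^+(y'),u(x',y''))$ of regular values of $u(x',\cdot)|_{[y',y'']}$. Lower $y''$ to the first point above $y'$ where $u(x',\cdot)=k_2$. Each $k\in[k_1,k_2]$ is then taken once on $\{x'\}\times[y',y'']$. Let $F(k)$ be the value of $B$ at that point. Following regular streamlines upwards, and using continuity, we find for $x>x'$ and $y\in[y',y'']$ that
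\begin{equation}\label{fam}
B(x,y)=F(k)\quad\text{if } k=u(x,y)\in(k_1,k_2)\text{ and }u^+>k\text{ on }[y,y''].
\end{equation}

For regular $k$, this applies at the highest point $z_j(k)$ of $\{x_j\}\times[y',y'']$ with $u=k$. Hence $F\ge0$. Also $\int dk/u_y(z_j(k))\le y''-y'$, so $F\not\equiv0$. After shrinking $[k_1,k_2]$ we have $F>0$. By \eqref{hyd}, $\int(u_x/u_y)(z_j(k))\,dk\to0$. So $\theta\to\pi$ at suitable points $z_j(k)$ with $k$ in the upper half of $[k_1,k_2]$. Move down from these points. As long as $u_y>0$ and $u>k_1$, \eqref{fam} gives $a\ge c$, and \eqref{hyd} keeps $\theta$ close to $\pi$. Passing to the limit, we obtain an interval $\mathcal I$ on which
\[
(u^+)'=\sqrt{2F(u^+)}.
\]
After shrinking $\mathcal I$, \eqref{fam} applies for $y\in\mathcal I$ and all large $x$.

By \eqref{energy}, $\int_{\{|P|\le1\}}e(x,\bar y)\,dx<\infty$ for almost every $\bar y\in\mathcal I$. Suppose that $P(x,\bar y)\not\to0$. Then $P(\cdot,\bar y)$ takes a small value $P'\ne0$ along a sequence tending to $+\infty$. In our half-strip, $|\nabla P|^2\le Ce$ where $|P|\le1$. So, moving these abscissae by at most $1$, we obtain sections over $\mathcal I$ satisfying \eqref{hyd} with pressure $P'$. They give $(u^+)'=\sqrt{2(F(u^+)-P')}$, which is false. Hence $a(x,\bar y)\to(u^+)'(\bar y)^2$. Since $\theta_x\in L^2$ and $u_x\in L^1$ far out on this line, $\theta(x,\bar y)\to\pi$.

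\medskip\noindent\textbf{Step 3.} \emph{Topological consequences.}

Step 2 and its reflection give two half-lines in $\cN$ directed to the right. On the first, at a height $\bar y>y_0$, $\theta\to\pi$. On the second, below $y_0$, $\theta\to0$. We may assume that $\bar k=u^+(\bar y)$ is a regular value of $u$.

The function $u^+$ is nondecreasing on $[\bar y,\infty)$. Otherwise there would be a third half-line, above $\bar y$, with $\theta\to0$. Joining it to the second in $\{\theta<\pi/2\}$ would confine $\{\theta>\pi/2\}$ to a half-plane $\{x>C\}$, contrary to Proposition \ref{long}\,(i).

Next, $u^-$ satisfies the inequality in the proposition. Otherwise Steps 1 and 2, applied to $-u(-x,y)$, give two half-lines directed to the left, with $\theta\to0$ on the upper one and $\theta\to\pi$ on the lower one. The four half-lines alternate at infinity, contrary to \eqref{conn}. By Lemma \ref{cal}\,(ii), these two facts give $B=F(u)$ in $\{y>\bar y\}$.

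Finally, let $z$ be any regular point. By \eqref{conn}, we can join its isobar to the two half-lines and close the curve with a section at $x_j$. By Lemma \ref{Xi}\,(ii), the continuum issuing from $z$ meets these sections for all large $j$. Hence $P\le0$ in $\R^2$, and $P<0$ in $\cN$ by the strong maximum principle.

\medskip\noindent\textbf{Step 4.} \emph{For some $x_*$, there is no stagnation point with $P=0$ in $\{x>x_*,\ y>\bar y\}$.}

Join the two half-lines to form a simple curve $\Gamma\subset\cN$. Let $\cR_0$ be the side of $\Gamma$ which, for $x>x_*$, is the half-strip between them. Let $\mathcal Z$ be the set of stagnation points outside $\cR_0$ with $P=0$. We claim that
\begin{equation}\label{horiz}
\sin\theta(z)\to0\quad\text{as }z\in\cN\text{ tends to a point of }\mathcal Z.
\end{equation}
By density we may take $z$ regular. Its continuum enters $\cR_0$, so it meets $\Gamma$ at a point with angle $\theta(z)$ and pressure at least $P(z)$. Since $P<0$ on $\Gamma$, that point tends to infinity. This proves \eqref{horiz}.

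If $\mathcal Z\neq\emptyset$, there is $z'=(x',y')\in\mathcal Z\cap\partial\cN$. Let $\mathcal C$ be the component of $\{\bv=0\}$ containing $z'$. By the Morse--Sard property, $P$ and $u$ are constant on $\mathcal C$, say $u=k$. So $\mathcal C\subset\mathcal Z$.

Let $z_n\to z'$ in $\cN$, and put $d_n=(\sin\theta(z_n))^{-1/2}$. For either choice of $\hat x=x'\pm1$, one of the functions $w$ of Lemma \ref{rot} with centre $(\hat x,\pm d_n)$ is positive at $z_n$ and, in any fixed disc, nonpositive on $\{x=\hat x\}$. So there are paths from $z_n$ to the boundary of that disc which avoid $\{x=\hat x\}$ and on which $v_2\le C/d_n$. Their Hausdorff limits lie in $\mathcal C$. By \eqref{conn}, $\mathcal C$ contains no line. Hence it contains a compact continuum whose heights fill an interval $[y_c-\eta,y_c+\eta]$.

Since $u^-(y_c)<u^+(y_c)$, we may suppose that $u^+(y_c)>k$; the other case is symmetric. For regular values $k'\downarrow k$, minimize $x+M(y-y_c)^2$ over $\{u\ge k',\ |y-y_c|\le\eta\}$. If $M$ is large and fixed, the minimizers are bounded and have $|y-y_c|<\eta$. There $\nabla u$ is parallel to $(1,2M(y-y_c))$, so $\sin\theta\ge c$. A limit point has $u=k$, and is therefore joined to $\mathcal C$ by a stagnant horizontal segment. This contradicts \eqref{horiz}.

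\medskip\noindent\textbf{Step 5.} \emph{Growth of the limit profile.}

Let $k^*=\sup_{y>\bar y}u^+$. Each $k\in(\bar k,k^*)$ is taken at bounded height on the sections $x=x_j$, so $F(k)\ge0$. Put
\[
V=\sqrt{2F},\qquad \tau(k)=\int_{\bar k}^k\frac{dk'}{V(k')} .
\]
Since $a=V(u)^2-2P$, the same sections show that
\begin{equation}\label{tau}
\tau(k)\le y-\bar y\qquad\text{if }y\ge\bar y\text{ and }\bar k\le k\le u^+(y).
\end{equation}
Follow the unit speed gradient line of $u$ from a point with $x>x_*$, $y>\bar y$ and $u>\bar k$. It stays in this region, which by Step 4 has no stagnation point, since there $B\ge0\ge P$. So it exists forever, and $\tau(u)$ increases along it at rate at least $1$. With \eqref{lin} this gives
\begin{equation}\label{Vlin}
\tau(k^*)=\infty,\qquad V(k)^2\le C(1+\tau(k)).
\end{equation}
In particular $u^+<k^*$ on $[\bar y,\infty)$. It is continuous there, because $a$ is locally bounded on the sections.

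\medskip\noindent\textbf{Step 6.} The streamline $\{u=\bar k,\ y>\bar y\}$ is a graph over an interval $(\bar y,\bar y+H)$, with $0<H\le\infty$. \emph{We claim that}
\begin{equation}\label{obst}
u^-(y)<k\qquad\text{if }\bar k\le k<k^*\text{ and }\bar y<y<\bar y+H+\tau(k).
\end{equation}

This is clear if $H=\infty$. Otherwise the streamline goes to $x=-\infty$ at finite height. Take a hydrostatic sequence tending to $-\infty$, with pressure $P_-\le0$, such that $\theta\to\pi$ at the lowest point of the streamline on each section.

Suppose that $P_-<0$. Where $u\ge\bar k$ on these sections, $a\ge c(1+|P|)$. By \eqref{hyd}, $\theta\to\pi$ locally uniformly above the chosen points. Hence $\partial_y\tau(u)\ge(1-o(1))(1+c/V^2)^{1/2}$. By \eqref{Vlin}, $\tau(u^-(y))-y\to\infty$ as $y\to\infty$, contrary to \eqref{tau}. Thus $P_-=0$, and the argument for \eqref{tau} gives \eqref{obst}.

\medskip\noindent\textbf{Step 7.} Fix $A\in(0,H)$, and let $\eta(\tau)=A-\eps\log(1+\tau)$ with $\eps$ small. In the $(y,k)$-plane, consider the segment $k=\bar k$, $\bar y<y\le\bar y+A$, followed by the curve
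\[
y=\bar y+\tau(k)+\eta(\tau(k)).
\]
Together they form a Lipschitz graph $k=\varphi(y)$. By \eqref{obst}, it stays in $\mathcal O$ until it first meets the graph of $u^+$, at some value $k_3$. By \eqref{tau}, this happens at the latest when $\eta=0$.

Along the segment, $S$ decreases by an amount $q>0$ independent of $\eps$, since $S_y=P<0$ there. Along the curve, by \eqref{HJ} and \eqref{Vlin}, it increases by at most
\[
\int\frac{V^2}2\Big(1+\eta'+\frac1{1+\eta'}\Big)d\tau
\le\int_{\bar k}^{k_3}V\,dk+\int V^2\eta'^2d\tau
\le\int_{\bar k}^{k_3}V\,dk+CA\eps .
\]
The graph of $u(x_j,\cdot)$ lies strictly below that of $u^+$, by Step 4. So it meets the graph of $\varphi$ at two points tending to the ends of the latter. Between them, $\Phi$ increases by
\[
\int(u_y^2+P)\,dy\ge\int|u_y|(V(u)-u_x)\,dy-o(1)\ge\int_{\bar k}^{k_3}V\,dk-o(1).
\]
Hence $q\le CA\eps$, which is false for small $\eps$.
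\end{proof}

Let $I$ be a bounded component of $\{y:u(x,y)<k\}$. By Proposition \ref{novalley}, $u^+\ge k$ on $I$. So \eqref{HJ} gives
\begin{equation}\label{comp}
\int_I(u_y^2+P)\,dy\le\int_I\Big(\frac12\varphi'^2+F(\varphi)\Big)dy,
\end{equation}
provided that $u(x,\cdot)<\varphi<k$ in $I$, $\varphi=k$ at the ends, and the ends lie in $\cN$. Using constant functions with regular values increasing to $k$, we also get, with no condition on the ends,
\begin{equation}\label{const}
\int_I(u_y^2+P)\,dy\le F(k)|I| .
\end{equation}

\subsection{U-turns force faster growth}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Section \ref{s3} to the tracts $D_+=\{\theta>\pi/2\}$ and $D_-=\{\theta<\pi/2\}$. After $N$ and $p$, we choose in turn large numbers $L=2^M$, $A$ and $K$, and then a small $\eps$. We put $r_0=8L$. Constants $c,C$ without subscripts do not depend on these choices. The symbol $o(1)$ refers to $K\to\infty$, with $L$ and $A$ fixed.

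Fix a compact arc $\Gamma_0$ of an isobar with $\theta(\Gamma_0)=\mathcal J\subset(\pi/3,2\pi/3)$, and normalize $P=0$ on it. Let $z_t\in\Gamma_0$ be the point with angle $t$. Let $\lambda(R)$ be the sum of $\lambda_0=1+\max_{\Gamma_0}B$ and the supremum of $P$ on the components of $\Sigma_t\cap\{P\ge0\}\cap\overline{Q_R}$ containing $z_t$, $t\in\mathcal J$. This function is nondecreasing, and it is $O(R)$ by \eqref{lin}. By Lemma \ref{scales}, for large $J$ at least $0.96J$ of the scales $R=2^j$, $j\le J$, are large, are good for the twenty levels of each tract, and satisfy $\lambda(4R)\le C\lambda(2R)$.

We shall prove that at each such scale, for at least nineteen levels of each tract,
\begin{equation}\label{goal}
Z(8LR)\ge cL^{3.4}Z(R).
\end{equation}
This suffices. Each $Z$ is nondecreasing, and is $O(R^3)$ by \eqref{growth}. Summing $\log_2(Z(8L2^j)/Z(2^j))$ over $j$ and over the levels of one tract, and letting $J\to\infty$, we obtain
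\[
19\cdot0.96\,(3.4M-C)\le20\cdot3\,(M+3),
\]
which is false for large $M$.

Fix such a scale and dilate $z$ so that $R=1$. Write $\lambda=\lambda(4)$, $X=2K$ and $X_1=X+8\ell$.

\medskip\noindent\textbf{Step 1.} \emph{The channel.}

Through each point of the set $\mathcal G$ of $D_\pm$ passes a streamline arc which extends to $x=X_1$ in $U(4)\cap\{|y|<3\}$. Along it, $\psi$ and $|\bv|$ change at most by a factor $2$. Call it a $\pm$\emph{arc}. It is joined to the base point in $U(4)\cap\{x<X\}$. There are such arcs at both ends of $Q_2$, so one tract lies above the other at both ends. Replacing $u$ by $-u(-x,y)$ if necessary, we assume that the $+$arcs lie above the $-$arcs.

Join a $+$arc and a $-$arc to $\Gamma_0$ through the base points, using \eqref{conn}, and close the curve with a segment $\sigma\subset\{x=X_1\}$. After removing loops, we obtain a domain $\cR\subset[-X,X_1]\times[-3,3]$ to which Lemma \ref{Xi}\,(ii) applies at every $z_t$. Let $\Xi_t\subset\overline\cR$ be the resulting continuum. It does not depend on the two arcs, and $0\le P\le\lambda$ on it.

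Choose $\alpha\ge c$ with $\tan\alpha<\ell/(11K)$. We have the following separation property.

\smallskip
$(*)$ \emph{Let a path in $\overline\cR\cap\{x\le X+7\ell\}$ join a point with $\theta\le\alpha$ to a point with $\theta\ge\pi-\alpha$. Then it meets every continuum in $\Xi_t$ joining $z_t$ to $\sigma$.}
\smallskip

Indeed, $w=(X_1-x)v_1-(y+10K)v_2$ is positive at the first point and nonpositive on $\sigma$. Also $\theta<\pi/4$ in $\overline\cR\cap\{w>0\}$. By Lemma \ref{rot}, the path can be extended in $\{\theta<\pi/4\}$ to the part of $\partial\cR$ preceding $z_t$. Similarly, its other end can be extended in $\{\theta>3\pi/4\}$ to the part following $z_t$. The extended path separates $z_t$ from $\sigma$, which proves $(*)$.

\medskip\noindent\textbf{Step 2.} \emph{Estimates along rays.}

From now on let
\[
V=\sqrt{2(F-\lambda)_+},\qquad G'=V,\qquad G=0\ \text{on }u(\Gamma_0).
\]
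Suppose that a regular level set $\{u=k\}$ meets every $\Xi_t$. Consider its part where $0\le P\le\lambda$, $|y|\le3$ and $\theta\in\mathcal J$. This part has length at most $C$, since the level set is a graph over $y$. On it, $|\bv|\ge V(k)$ and $\theta$ takes every value in $\mathcal J$. So $\int|\bv||\nabla\theta|^2ds\ge cV(k)$ there. By the coarea formula and \eqref{energy},
\begin{equation}\label{turn}
\int V\,dk\le C\lambda\quad\text{over the values $k$ taken by $u$ on every }\Xi_t .
\end{equation}

Let $z\in\overline\cR$ with $X+\ell\le x\le X+7\ell$. Its \emph{lower ray} has direction $(-\cos\frac\alpha2,-\sin\frac\alpha2)$ and stops at the infimum of the times at which $\theta\le\alpha$. Its \emph{upper ray} has direction $(-\cos\frac\alpha2,\sin\frac\alpha2)$ and stops likewise at $\theta\ge\pi-\alpha$. Both have length at most $C$, and $u$ decreases along them at rate at least $c|\bv|$. By $(*)$, their union meets every $\Xi_t$. So \eqref{turn} gives
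\begin{equation}\label{low}
G(u(z))\ge-C\lambda .
\end{equation}
If $z$ lies on a $+$arc or a $-$arc, one ray is trivial and the other meets every $\Xi_t$. In this case \eqref{turn} also gives
\begin{equation}\label{deep}
G(u)\le C\lambda\quad\text{at the end of the ray}.
\end{equation}
The bound \eqref{low} holds on these rays too, by the same proof.

Let $\gamma$ be an arc on which $u=k$, and put $E=|G(k)|+\lambda$. On a ray from $\gamma$ we have $\int V|du|\le CE$. Where $|P|\le2E$, we have $|\bv|\le V+C\sqrt E$, and hence $\int_{\{|P|\le2E\}}a\le CE$ on the ray. By \eqref{energy}, $\int_{\{|P|\le2E\}}e\le K^{-3/4}E$ on the ray, unless its starting abscissa lies in a set of measure $O(K^{3/4})$. Each ray contains a point with $0\le P\le\lambda$. By \eqref{CR} and continuity, all rays outside that set satisfy
\begin{equation}\label{ray}
\osc P\le CK^{-3/8}E,\qquad \int a\le CE .
\end{equation}

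\medskip\noindent\textbf{Step 3.} \emph{Choice of the arcs.}

Fix a tract and a level, and put $T=Z(1)/K$. For $0<s<1$, let
\[
m(s)=\frac1K\int_{\mathcal G\cap\{\psi>s\}}a,\qquad
\widetilde m(s)=\frac1K\int_{U(4L)\cap\{\psi>s/4\}}a(1+K^2g^2).
\]
By Proposition \ref{long}, $\int m\,d(s^p)\ge cT$ and $\int\widetilde m\,d(s^p)\le C_LT$. So there is a set $\mathcal S\subset(0,1)$ with
\begin{equation}\label{S}
\int_{\mathcal S}m\,d(s^p)\ge cT,\qquad m\ge cT\ \text{ and }\ \widetilde m\le C_Lm\ \text{ on }\mathcal S .
\end{equation}
For $s\in\mathcal S$, choose an arc $\gamma(s)$ through $\mathcal G\cap\{\psi>s\}$ such that the arcs on its side facing $\Xi_t$ carry at least half of $m(s)$. A ray from $\gamma(s)$ crosses all these arcs before reaching $\Xi_t$. So the coarea formula and \eqref{ray} give
\begin{equation}\label{mE}
m(s)\le CE .
\end{equation}

Call the level \emph{exceptional} if $E\le K^{1/4}\lambda$ for some $\gamma(s)$. Then $T\le CK^{1/4}\lambda$. We claim that each tract has at most one exceptional level.

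Let $\delta$ be exceptional. Before the dilation $T=Z(R)/(KR^2)$, which tends to infinity. So $\lambda$ is much larger than $\lambda_0$ and $|P(z_*)|$. Since $\lambda(2)\ge c\lambda$, some $z_t$ is joined in $\Xi_t\cap\{x\le X\}$ to a regular point with $P\ge c\lambda$. Continue from that point by Lemma \ref{Xi}\,(i). We obtain a continuum from $z_t$ to $\sigma$ on which $P\ge c\lambda$ for $x>X$. By $(*)$ and \eqref{ray}, $P\ge c\lambda/2$ at some point of $\gamma(s)$. Thus $\osc_{U(4)}P\ge c\lambda$.

Let $\delta'>\delta$ be another level, and mark its objects with primes. From any regular point of $U(4)$, follow the isobar with $h$ decreasing. It stays in $U'(8)\cap\{\psi'>\frac12\}$ for length at least $1$. By the coarea formula and Proposition \ref{long}\,(ii),
\[
c\lambda\le\int_{U'(8)\cap\{\psi'>1/2\}}|\nabla P|\le C\delta'\int_{U'(8)}g'\,d\mu'\le C\eps T'.
\]
For small $\eps$, this shows that $\delta'$ is not exceptional, and the claim follows.

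\medskip\noindent\textbf{Step 4.} \emph{Vertical sections.}

Fix a non-exceptional level in each tract, and $s_\pm\in\mathcal S_\pm$. Let $\gamma_\pm=\gamma(s_\pm)$, $m_\pm=m(s_\pm)$, and let $u=k_\pm$ on $\gamma_\pm$. Reflecting in $y$ if necessary, assume $k_+\le k_-$. By \eqref{low}, we may multiply $\bv$ by a constant so that
\[
G(k_+)=1,\qquad \lambda=o(1).
\]
By \eqref{ray}, \eqref{energy} and \eqref{S}, at least half of the sections $x\in[X+\ell,X+2\ell]$ have the following properties, the integrals being taken over $|y|\le2L$:
\begin{gather}
P=o(1)\text{ on }\gamma_+,\quad \int_{\{|P|\le1\}}e\,dy=o(1),\quad \int_{\{|G(u)|\le A\}}Vu_x\,dy=o(1),\label{sec1}\\
\int_{U_\pm(4L)\cap\{\psi_\pm>s_\pm/4\}}a(1+K^2g_\pm^2)\,dy\le C_Lm_\pm .\label{sec2}
\end{gather}
Fix such a section. Let $\mathcal I\subset[-2L,2L]$ be an interval which contains the point of $\gamma_+$ and on which $|G(u)|\le A$. We claim that
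\begin{equation}\label{static}
\sup_{\mathcal I}|P|=o(1),\qquad\int_{\mathcal I}u_x^2=o(1),\qquad\int_{\mathcal I}a\le C_{A,L}.
\end{equation}
By continuity, we may assume $|P|\le1$ on $\mathcal I$. Since $u_x^2\le2Vu_x+2(\lambda+|P|)$, it suffices, by \eqref{sec1} and \eqref{CR}, to bound $\int_{\mathcal I}u_y^2$.

Where $F(u)\le2$, we have $a\le6$. On each component of $\{F(u)>2\}$ we have $a\ge2$, so $\theta$ oscillates by $o(1)$. On such a component, either $|u_y|\le2u_x$ throughout, which is harmless, or $u$ is strictly monotone. In the second case, $\int u_y^2\le2\int V\,dk$ over its image. Apart from two components at the ends of $\mathcal I$, this image is a whole component $(k',k'')$ of $\{F>2\}$.

For given $(k',k'')$, all but at most two of these monotone pieces lie in components of $\{u<k''\}$ contained in $\mathcal I$. On each such component $I$, \eqref{const} and $F(k'')=2$ give $\int_Iu_y^2\le3|I|$. These components are nested or disjoint, so together they contribute at most $3|\mathcal I|$. The other monotone pieces contribute at most $CA$. This proves \eqref{static}.

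\medskip\noindent\textbf{Step 5.} \emph{The profile on the section.}

Let $I_{k_+}$ be the component of $\{u<k_+\}$ on the section just below $\gamma_+$. It ends at or above $\gamma_-$, so \eqref{low} and \eqref{static} hold on it. Compare the section with a ray from $\gamma_+$ starting at $X+7\ell$. Since $u_x\ge0$, \eqref{deep} shows that $I_{k_+}$ contains a point with $G(u)=o(1)$. Let $I_k$ be the component of $\{u<k\}$ containing that point. Whenever $G(k)\ge\frac12$ and \eqref{static} holds on $I_k$, \eqref{const} gives
\begin{equation}\label{nondeg}
F(k)|I_k|\ge\int_{I_k}(u_y^2+P)\ge\int_{I_k}V|u_y|-o(1)\ge2G(k)-o(1).
\end{equation}

Consider the maximal intervals at the two ends of $I_{k_+}$ on which $G(u)\ge\frac12$. There $a\ge c$ by \eqref{nondeg}, so $\theta$ oscillates by $o(1)$. Also $\int a\ge\frac12-o(1)$ and $\int u_x^2=o(1)$. Hence $\theta=\pi-o(1)$ at the upper end and $\theta=o(1)$ at the lower end.

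Now increase $k$ from $k_+$, as long as $G(k)\le A$ and $I_k\subset[-2L,2L]$. By continuity, \eqref{static}, \eqref{nondeg} and \eqref{sec1} show that $u$ remains monotone on both pieces of $I_k\setminus I_{k_+}$, with
\[
|u_y|=(1+o(1))V\ge c_L .
\]
Each piece has length $(1+o(1))n$, where $n=\int_{k_+}^kdk'/V$.

By \eqref{mE}, $m_+\le C$. So \eqref{sec2} shows that $\log\psi_+$ varies by $o(1)$ on the upper piece, which therefore stays in $U_+(4L)\cap\{\psi_+>s_+/4\}$. Using \eqref{sec2} again, we get $G(k)\le C_L$. We choose $A$ larger than this constant. Then the process stops only when $I_k$ reaches $\pm2L$, and so it covers the range $0\le n\le L$.

In particular, the lower piece crosses $\gamma_-$ at some $n\le7$. Regarding $G$ as a function of $n$, we have $m_\pm\le CG(16)$ by \eqref{mE}. As before, the lower piece stays in $U_-(4L)\cap\{\psi_->s_-/4\}$ beyond $\gamma_-$.

\medskip\noindent\textbf{Step 6.} \emph{Growth of the profile.}

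Let $16\le n_0\le L/2$, and let $I^0\subset I^1$ be the intervals $I_k$ corresponding to $n_0$ and $L$. Then $|I^0|\le2(n_0+3)+o(1)$. Stretch the two pieces of $I^1\setminus I^0$ inwards by the variable factor $1+\xi$, where on each piece $\xi$ is proportional to $V^{-2}$ and $\int\xi=|I^0|/2$. Transporting $u$ along, we obtain a competitor $\varphi$ on $I^1$. Since $F(u)=P+a/2$, \eqref{comp} becomes
\[
\int_{I^0}(u_y^2+P)\le\int_{I^1\setminus I^0}\Big(\frac{\xi^2u_y^2}{2(1+\xi)}+\xi P+\frac{1+\xi}2u_x^2\Big).
\]
Here $\xi\le C_{A,L}$. By \eqref{static} and \eqref{nondeg},
\begin{equation}\label{recur}
\int_{n_0}^L\frac{dn}{V^2}\le(1+o(1))\frac{(n_0+3)^2}{2G(n_0)} .
\end{equation}
Put $b_i=4^i/G(2^i)$. Since $dG=V^2dn$, the Cauchy--Schwarz inequality gives $\int_{2^{i-1}}^{2^i}V^{-2}dn\ge b_i/4$. As $2(19/16)^2<3$, \eqref{recur} yields
\[
b_{i+1}+\dots+b_M\le3b_i\qquad(4\le i<M).
\]
Thus the sums $b_i+\dots+b_M$ decrease by a factor at least $4/3$ at each step, and $b_M\le4(3/4)^{M-4}b_4$. Since $16/3>2^{2.4}$, we get $G(L)\ge cL^{2.4}G(16)$. By Step 5, for both signs,
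\[
\int_{U_\pm(4L)\cap\{\psi_\pm>s_\pm/4\}}a\,dy\ge cL^{2.4}m_\pm .
\]
Integrate over the sections, and then over $s_\pm\in\mathcal S_\pm$ with respect to $d(s^p)$. By \eqref{S}, every non-exceptional level satisfies
\[
\mu\big(U(4L)\cap\{|x|<3K\}\big)\ge cL^{2.4}Z(1).
\]
Proposition \ref{long}\,(ii) with $r=8L$ now gives \eqref{goal}.
\end{proof}

\section{Existence of non-shear flows above the critical exponent}\label{s6}

\begin{proof}[Proof of Theorem \ref{example}]
\textbf{Step 1.} \emph{The nonlinearity.}

Let $M$ be smooth and odd, with $M'>0$, $M(y)=y$ near $0$, and $M(y)=y^{1/2}\log y$ for large $y$. Then
\[
C_0=\int_0^\infty\Big(1-\frac{M}{\sqrt{M^2+2}}\Big)dy<\infty .
\]
This is the only place where growth faster than $y^{1/2}$ is needed. Put $w_1(y)=1+\int_0^yM$, and define $f$ on $[1,\infty)$ by $f(w_1)=M'$. Fix a small $\eps<C_0^{-2}$. Extend $f$ to a smooth, positive, bounded function on $\R$ with
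\[
\int_{-\infty}^1f\le1,\qquad f\le\eps\ \text{on }(-\infty,\tfrac12],\qquad f=\eps\ \text{on }[-1,-\tfrac12].
\]
Let $F'=f$ and $F(1)=0$. For $b\le1$, let $w_b$ be the even solution of $w''=f(w)$ with $w_b(0)=b$. It reaches the value $k$ at
\[
Y_b(k)=\int_b^k\frac{ds}{\sqrt{2F(s)-2F(b)}} .
\]
Since $-1\le F(b)\le0$,
\begin{equation}\label{Y}
Y_b(1)-C_0\le Y_b(k)-Y_1(k)\le Y_b(1)\qquad\text{for }k\ge1 .
\end{equation}
For $b\le0$ we have $Y_b(1)\ge\sqrt{(1-2b)/\eps}>C_0$. Hence $w_b<w_1$ on $\R$ for these $b$.

We take $f$ so small on $[0,\frac14]$ that $y_*=Y_0(\frac12)>Y_{-1}(\frac12)$. Then $w_{-1}(y_*)>w_0(y_*)$, so $\partial_bw_b(y_*)<0$ at some $b=m\in(-1,0)$. This even solution of the linearized equation equals $1$ at the origin and is negative at $\pm y_*$. So $w_m$ is unstable on $(-y_*,y_*)$. Finally, by \eqref{Y} we can fix $b_0<m$ so negative that $w_{b_0}(n)<w_b(n)$ for all $b\in[m,1]$ and all large $n$.

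\medskip\noindent\textbf{Step 2.} \emph{Two one-dimensional minimizers.}

For large $n$ and $k\in[w_{b_0}(n),w_1(n)]$, minimize
\[
\mathcal E(w)=\int_{-n}^n\Big(\frac12w'^2+F(w)\Big)dy
\]
among even functions with $w_{b_0}\le w\le w_1$ and $w(\pm n)=k$. The obstacles are solutions, so each minimizer is some $w_b$. By instability, $b\ne m$. By Step 1, $b<m$ for the smallest $k$ and $b>m$ for the largest. The sets of $k$ admitting a minimizer with $b<m$, respectively $b>m$, are closed, so they intersect. For one $k$ we thus have two minimizers $w^\pm$ with $w^-(0)<m<w^+(0)$. Their maximum and minimum are minimizers too, so $w^-<w^+$ in $(-n,n)$.

\medskip\noindent\textbf{Step 3.} \emph{Connecting the minimizers.}

On $(-l,l)\times(-n,n)$, minimize $\int(\frac12|\nabla u|^2+F(u))$ among functions which are even in $y$, lie between $w^-$ and $w^+$, and equal $w^\pm$ at $x=\pm l$. A minimizer solves $\Delta u=f(u)$ and lies strictly between $w^-$ and $w^+$. Sliding it in the $x$-direction, as in \cite{BN}, gives $u_x>0$.

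Each section has energy at least $\mathcal E(w^\pm)$. Comparison with a transition of unit length therefore gives $\iint u_x^2\le C_n$. The quantity $\mathcal E(u(x,\cdot))-\frac12\int u_x^2\,dy$ does not depend on $x$. So $\int u_x^2\,dy$ is smallest at $x=\pm l$, where it is at most $C_n/l$.

Let $u(x_l,0)=m$. Then $l-|x_l|\to\infty$ as $l\to\infty$. Otherwise a limit in a half-strip would differ from $w^-$ or $w^+$, yet have the same Cauchy data at its end, contrary to Hopf's lemma. Translate $x_l$ to $0$, let $l\to\infty$, and then let $n\to\infty$. We obtain a stable entire solution, even in $y$, with
\[
w_{b_0}\le u\le w_1,\qquad u_x\ge0,\qquad u(0,0)=m .
\]
If $u_x\equiv0$, then $u=w_m(y)$, which is unstable. Hence $u_x>0$. Since $u$ is even and unbounded in $y$, it is not one-dimensional.

By \eqref{Y}, $w_{b_0}(y)\ge w_1(|y|-C)$ for large $|y|$. So the oscillation of $u$ on a unit disc is at most $C(1+M(|y|))$. As $f$ is bounded, the interior gradient estimate gives $|\nabla u|\le C(1+M(|y|))$.
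\end{proof}

\end{document}
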